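\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bergman estimates and Levi laminations]{Bergman estimates and Levi laminations on domains with arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudoconvex domains whose Bergman kernel and metric grow as they do near a Levi-flat hypersurface are characterized, with no regularity assumption on the boundary. For every degenerate Levi rank, the corresponding estimate of the metric is shown to force complex submanifolds into the boundary.
\end{abstract}

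\maketitle

\section{Introduction}

This paper concerns the problem of recovering the complex structure of a boundary from the growth of the Bergman kernel and metric. Let $\Omega\subset\subset\C^n$, $n\ge2$, be a domain. Write $K(z)$ for its Bergman kernel on the diagonal, $F^B(z,X)$ for its Bergman metric, and $\delta(z)$ for the Euclidean distance to $b\Omega$. The principal result is the following.

\begin{theorem}\label{th:main}
Let $\Omega$ be pseudoconvex and let $z^0$ be any point of $b\Omega$. The following are equivalent.
\begin{itemize}
\item[(a)] For almost every $z\in\Omega$ near $z^0$ and every $X\in\C^n$,
\begin{equation}\label{eq:flat}
K(z)\approx\frac1{\delta(z)^2},\qquad
F^B(z,X)^2\approx\frac{|\langle\de\delta(z),X\rangle|^2}{\delta(z)^2}+|X|^2.
\end{equation}
\item[(b)] Near $z^0$, one has $K\lesssim\delta^{-2}$, and there is a plurisubharmonic function $v$ with $-v\approx\delta^\alpha$ for some $\alpha>0$.
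\item[(c)] The boundary has a uniformly perfect Lipschitz lamination at $z^0$.
\end{itemize}
\end{theorem}

The terms in (c) have the following meaning. We say that $b\Omega$ has a \emph{lamination} at $z^0$ if there are unitary coordinates $(z',w)\in\C^{n-1}\times\C$ centered at $z^0$, a ball $B'\subset\C^{n-1}$ about $0$, a neighborhood $U\subset B'\times\C$ of $z^0$, and a uniformly bounded family $\mathcal L$ of holomorphic functions on $B'$ whose graphs are pairwise disjoint, lie in $b\Omega$, and cover $b\Omega\cap U$.
\begin{itemize}
\item The lamination is \emph{uniformly perfect} if there are $M,r_0>0$ such that $\Omega$ contains no annulus $\{x'\}\times\{r\le|w-x_n|\le Mr\}$ with $x\in b\Omega\cap U$ and $0<r<r_0$.
\item It is \emph{Lipschitz} if for each $N$ there is $C$ such that $|h_1-h_2|\le C\delta(p)$ on $B'$ whenever $p\in\Omega\cap U$ and $h_1,h_2\in\mathcal L$ satisfy $|h_j(p')-p_n|\le N\delta(p)$.
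\end{itemize}
Both conditions describe the leaves as seen from $\Omega$. The boundary need not be a topological manifold; its cross section may be a Cantor set.

The Lipschitz condition disappears if the direction $\de\delta$ is not prescribed. Let $\lambda_1\ge\dots\ge\lambda_n$ be the square roots of the eigenvalues of $(F^B)^2$. Call $F^B$ \emph{complete near $z^0$} if no path of finite Bergman length ends at a boundary point near $z^0$.

\begin{theorem}\label{th:motion}
Let $\Omega$ be pseudoconvex and $z^0\in b\Omega$. Then $b\Omega$ has a uniformly perfect lamination at $z^0$ if and only if, near $z^0$, the Bergman metric is complete and
\[
K\approx\delta^{-2},\qquad\lambda_1\approx\delta^{-1},\qquad\lambda_2\lesssim1.
\]
In that case the Kobayashi and Bergman metrics are comparable near $z^0$.
\end{theorem}

The passage from estimates to leaves works for every rank, and does not use pseudoconvexity.

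\begin{theorem}\label{th:rank}
Let $z^0\in b\Omega$ and $1\le l\le n-1$. Suppose that almost everywhere near $z^0$,
\begin{equation}\label{eq:rank}
|\langle\de\delta,X\rangle|\lesssim\delta\,F^B(\cdot,X),\qquad\lambda_j\approx\delta^{-a_j}\quad(1\le j\le n),
\end{equation}
where $1=a_1\ge\dots\ge a_{n-l}>0=a_{n-l+1}=\dots=a_n$. Then every boundary point near $z^0$ lies on an $l$-dimensional complex manifold in $b\Omega$, which is a graph over a ball of fixed radius. If $l=n-1$, or if $b\Omega$ is Lipschitz near $z^0$, these manifolds can be taken to be pairwise disjoint graphs over one ball.
\end{theorem}

A smooth hypersurface of constant Levi rank $n-l-1$ is foliated by $l$-dimensional complex manifolds (see Freeman \cite{Freeman}). Using this foliation and a method of Catlin \cite{Catlin}, Fu \cite{Fu} obtained sharp estimates near pseudoconvex boundaries of this kind. They give \eqref{eq:flat} when $l=n-1$, and \eqref{eq:rank} with $a_2=\dots=a_{n-l}=1/2$ in general. He deduced that either estimate in \eqref{eq:flat} characterizes Levi-flatness among smooth boundaries, answering a question of Ohsawa. Theorems~\ref{th:main} and~\ref{th:rank} are converses of Fu's theorem in which no Levi form is available. If $\Omega$ is pseudoconvex with Lipschitz boundary, the function $v$ in (b) always exists by a theorem of Harrington \cite{Harrington}, so that the bound $K\lesssim\delta^{-2}$ alone is equivalent to (c).

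In the plane, uniform perfectness was characterized through the Bergman kernel and metric by Chen \cite{Chen}. In several variables, leaves have been constructed in continuous graphs that are pseudoconvex from both sides by Shcherbina \cite{Shcherbina} and Chirka \cite{Chirka}. For the related problem for maximal plurisubharmonic functions, see Yang and You \cite{YY} and the counterexamples of Dujardin \cite{Dujardin}. These works start from a graph or a potential, which we do not have.

Our proof uses Kobayashi's embedding of $\Omega$ in projective Hilbert space \cite{Kobayashi}. The estimates say that this embedding has nearly constant rank. We show that the approximate tangent plane of such a map varies slowly, even over Euclidean distances much larger than $\delta$. This allows us to stretch a ball of radius $\delta$ into a coordinate chart of unit length in the directions where the metric is bounded. Charts of this kind are the starting point in \cite{Catlin, Fu}, and they also appear in Zimmer's bounded intrinsic geometry \cite{Zimmer}. Here they are derived from the estimates, without a curvature bound.

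Section~\ref{sec:prelim} collects standard facts. The charts are constructed in Section~\ref{sec:charts}. In Section~\ref{sec:psh} we build plurisubharmonic functions and obtain the estimates near a laminated boundary. The three theorems are proved in Section~\ref{sec:proofs}.

The letters $c$ and $C$ stand for positive constants that do not depend on the point under consideration. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ when also $g\lesssim f$.

\section{Preliminaries}\label{sec:prelim}

An orthonormal basis of the Bergman space $A^2(\Omega)$ defines a holomorphic map $k\colon\Omega\to\ell^2$ with $|k|^2=K$. The form $(F^B)^2$ is the complex Hessian of $\log K$, which is the pull-back by $k$ of the Fubini--Study metric. Equivalently,
\begin{equation}\label{eq:extremal}
K(z)^{1/2}F^B(z,X)=\sup\{|Xf(z)|;\ f\in A^2(\Omega),\ f(z)=0,\ \|f\|\le1\}.
\end{equation}
Since $\Omega$ is bounded, $F^B(z,X)\gtrsim|X|$.

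Fix $p\in\Omega$, put $e=k(p)/|k(p)|$, and let
\[
f_p=\langle k,e\rangle,\qquad u_p=k/f_p-e.
\]
The Fubini--Study distance from $k(p)$ to $k(z)$ is $\arctan|u_p(z)|$, and it is at most the Bergman distance from $p$ to $z$. Hence $u_p$ is holomorphic and $|u_p|<1$ on the Bergman ball of radius $1/2$ about $p$. On that ball,
\begin{equation}\label{eq:affine}
F^B(z,X)\le|du_p(X)|\le2F^B(z,X),\qquad|f_p|^2\le K\le2|f_p|^2.
\end{equation}

We use two results on bounded pseudoconvex open sets. By the Ohsawa--Takegoshi theorem \cite{OT}, an $L^2$ holomorphic function on the intersection of such a set with an affine subspace extends to the whole set, and the norm grows by a factor that depends only on $n$ and the diameter. By localization \cite{DFH}, if $\Omega$ is pseudoconvex and $V$ is a ball about $z^0$, then the kernels of $\Omega$ and $\Omega\cap V$ are comparable near $z^0$, and so are the quantities \eqref{eq:extremal}.

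We also use Harnack's inequality in the following form. If $g$ is holomorphic on a ball and $0<|g|<1$, then on a smaller ball the values of $\log(1/|g|)$ are comparable, and $|dg|\lesssim|g|\log(1/|g|)$.

The singular values of a linear map from $\C^n$ to a Hilbert space $H$ are denoted by $s_1\ge\dots\ge s_n$. For orthogonal projections of the same finite rank, $\|P-Q\|=\|(I-P)Q\|$. The unit ball of $\C^d$ is $\B^d$.

\section{Holomorphic maps of nearly constant rank}\label{sec:charts}

For a map of constant rank, the tangent plane of the image does not change along a fiber. The next lemma is a stable form of this fact. It is essential that the error be linear in $\eps$.

\begin{lemma}\label{lem:plane}
Given $M$, there are $\rho,\eps_1,C>0$, depending only on $M$ and $n$, with the following property. Let $v\colon\B^n\to H$ be holomorphic, with $\|dv\|\le M$ and $s_m(dv(0))\ge1/M$. Let $P(x)$ be orthogonal projections of rank $m$ with $\|(I-P(x))dv(x)\|\le\eps\le\eps_1$ for all $x\in\B^n$. Then
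\[
\|P(x)-P(0)\|\le C\big(\eps+|v(x)-v(0)|\big),\qquad|x|\le\rho.
\]
\end{lemma}

\begin{proof}
Assume $v(0)=0$ and let $E$ be the range of $P(0)$. For small $\eps_1$ we have $s_m(P(0)dv(0))\ge1/(2M)$. Put $y'=P(0)v(x)$, and let $y''$ be the orthogonal projection of $x$ to the kernel of $P(0)dv(0)$. By Cauchy's estimates and the inverse function theorem, $y=(y',y'')$ is a coordinate system on a set $\{|y'|,|y''|<2\sigma\}$, and both $dy/dx$ and $dx/dy$ are bounded there. Here $\sigma$ depends only on $M$ and $n$. Choose $\rho$ so that $\{|x|\le\rho\}$ lies in the part where $|y'|,|y''|\le\sigma$.

Write $v=y'+G(y)$ with $G(y)\in E^\perp$, and let $\Gamma(y)\subset H$ be the graph of the linear map $\de_{y'}G(y)\colon E\to E^\perp$. The differential of $v$ does not shorten vectors in the $y'$-directions, and it maps these directions onto $\Gamma(y)$. Thus the unit vectors of $\Gamma(y)$ are within $C\eps$ of the range of $P(x)$. The projection onto $\Gamma(y)$ is therefore within $C\eps$ of $P(x)$.

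It follows that for a unit vector $\xi$, the vector $\de_{y''}G(y)\xi\in E^\perp$ is within $C\eps$ of $\Gamma(y)$. Since $\Gamma(y)$ has bounded slope over $E$, we obtain $\|\de_{y''}G\|\le C\eps$. Hence $|G(y',y'')-G(y',0)|\le C\eps$, and Cauchy's estimates in $y'$ give
\[
\|\de_{y'}G(y)-\de_{y'}G(0)\|\le C(\eps+|y'|),\qquad|y'|,|y''|\le\sigma.
\]
The same bound holds for the difference of the projections onto $\Gamma(y)$ and $\Gamma(0)$. As $|y'|\le|v(x)|$, the lemma follows.
\end{proof}

Now let $D\subset\C^n$ be open, let $u\colon D\to H$ be holomorphic, and write $s_j=s_j(du)$. Give $D$ the metric $g=|du|^2+|dz|^2$. The following proposition turns charts of small Euclidean size into a chart of unit size.

\begin{proposition}\label{prop:chart}
Let $1\le m\le n-1$ and $A\ge1$. There are $\eps_0,c>0$, depending only on $A$ and $n$, for which the following holds. Let $p\in D$, let $\mathcal B$ be the $g$-ball of radius $1/A$ about $p$, and assume:
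\begin{itemize}
\item[(1)] every path from $p$ of $g$-length at most $1/A$ is relatively compact in $D$;
\item[(2)] $s_{m+1}\le A$ on $D$;
\item[(3)] $A^{-1}|f|\le s_1\cdots s_m\le A|f|$ on $\mathcal B$ for some holomorphic function $f$;
\item[(4)] for each $q\in\mathcal B$ there are a number $\eps_q$ and an injective holomorphic map $\Phi_q\colon\B^n\to D$ with $\Phi_q(0)=q$ such that
\begin{gather*}
(As_m(q))^{-1}\le\eps_q\le\eps_0+|q-p|,\\
A^{-1}|\xi|\le|d(u\circ\Phi_q)\xi|+\eps_q^{-1}|d\Phi_q\xi|\le A|\xi|\quad\text{on }\B^n.
\end{gather*}
\end{itemize}
Then, in suitable unitary coordinates $(z',z'')\in\C^{n-m}\times\C^m$ centered at $p$, there is an injective holomorphic map
\[
\Psi(z',\zeta)=(z',h(z',\zeta)),\qquad|z'|<c,\quad|\zeta|<c,
\]
into $\mathcal B$, with $h(0)=0$ and $\de_{z'}h(0)=0$, such that
\[
\Psi^*g\approx|dz'|^2+|d\zeta|^2,\qquad|\det\de_\zeta h|\approx|f\circ\Psi|^{-1}.
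\]
The constants depend only on $A$ and $n$.
\end{proposition}

\begin{proof}
Let $P(q)$ be the projection onto the image under $du(q)$ of the first $m$ singular directions. By (2), $\|(I-P)du\|\le A$. By (4), Lemma~\ref{lem:plane} applies to $v=u\circ\Phi_q$ with $\eps=A^2\eps_q$, provided $\eps_q$ is small. Indeed, on the first $m$ singular directions at $q$ we have $|X|/\eps_q\le A|du(X)|$, so that $s_m(dv(0))\gtrsim1$.

Consider a path from $p$ to $q$ of length less than a small number $\eta$. Put $q_0=p$. Let $q_{j+1}$ be the first point after $q_j$ at which the path leaves $\Phi_{q_j}(\{|x|<\rho\})$, or $q$ if it does not leave. By (4), every step but the last has length $\gtrsim\eps_{q_j}$. The numbers $\eps_{q_j}$ are bounded below on the path, so there are finitely many steps, and $\sum\eps_{q_j}\lesssim\eta+\eps_0$. Also $\sum|u(q_{j+1})-u(q_j)|\le\eta$. Adding the estimates of Lemma~\ref{lem:plane}, we find
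\[
\|P(q)-P(p)\|\le C(\eta+\eps_0)\le\tfrac12
\]
once $\eta$ and $\eps_0$ are fixed small enough.

Let $\zeta=P(p)(u-u(p))$, regarded as a holomorphic map into $\C^m$. On the $g$-ball $\mathcal B_\eta$ of radius $\eta$ we obtain
\[
|d\zeta(X)|\le|du(X)|\le2|d\zeta(X)|+2A|X|.
\]
In particular,
\begin{equation}\label{eq:g}
g\approx|d\zeta|^2+|dz|^2\quad\text{on }\mathcal B_\eta.
\end{equation}
By (4) we may assume that $s_m\ge4A$ there. The $m$ singular values of $d\zeta$ are then at least $1$ and comparable to $s_1,\dots,s_m$. By (3), all minors of $d\zeta$ of order $m$ or $m-1$ are $O(|f|)$.

Choose the coordinates so that the $z'$-plane is $\ker d\zeta(p)$. Put $\Theta=(z',\zeta)$ and $J=\det\Theta'$. Then $|J|\lesssim|f|$ and $|J(p)|\approx|f(p)|$. Let $V_1,\dots,V_n$ be the columns of the adjugate matrix of $\Theta'$, divided by $f$. These are holomorphic vector fields with bounded components, and $d\Theta(V_j)=(J/f)e_j$. By \eqref{eq:g} they have bounded $g$-length on $\mathcal B_\eta$. It follows from (1) that
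\[
\Xi(\tau)=\exp(\tau_1V_1)\circ\dots\circ\exp(\tau_nV_n)(p)
\]
is defined and holomorphic on a ball of fixed radius in $\C^n$, with values in $\mathcal B_\eta$.

The map $\Theta\circ\Xi$ is bounded, and its differential at $0$ is $(J(p)/f(p))I$. It therefore has an inverse on a ball of fixed radius. Put $\Psi=\Xi\circ(\Theta\circ\Xi)^{-1}$. Since $\Theta\circ\Psi$ is the identity, $\Psi$ is injective and has the stated form. On a smaller set $dh$ is bounded by Cauchy's estimates, so \eqref{eq:g} gives the estimate of $\Psi^*g$. The last assertion follows on taking determinants, because $\det g\approx|f|^2$.
\end{proof}

When $m=1$, such charts organize the boundary into a lamination.

\begin{proposition}\label{prop:lam}
Suppose that for every $p\in\Omega$ near $z^0$ there are unitary coordinates centered at $p$ and a holomorphic map $\Psi_p(z',\zeta)=(z',h(z',\zeta))$ from $\{|z'|,|\zeta|<c\}\subset\C^{n-1}\times\C$ into $\Omega$, with $h(0)=0$ and $\de_{z'}h(0)=0$, such that
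\[
|\de_\zeta h|\approx\delta\circ\Psi_p,\qquad F^B(\Psi_p,d\Psi_p\xi)\lesssim|\xi|.
\]
Then $b\Omega$ has a lamination at $z^0$. It is Lipschitz if $\delta\circ\Psi_p\approx\delta(p)$. It is uniformly perfect if $K\approx\delta^{-2}$ and $\lambda_1\gtrsim\delta^{-1}$ near $z^0$.
\end{proposition}

\begin{proof}
Let $L_p=\{\Psi_p(z',0);\ |z'|<c/2\}$. Harnack's inequality for $\de_\zeta h(\cdot,0)$ gives $\delta\lesssim\delta(p)^\theta$ on $L_p$ for a fixed $\theta>0$. Thus, as $p\to x\in b\Omega$, the hypersurfaces $L_p$ subconverge to a graph through $x$ that lies in $b\Omega$. Fix one such limit for $x=z^0$, and use its coordinates $(z',w)$, in which it reads $w=h_0(z')$.

The function $w-h_0$ has no zeros on $L_p$. By Hurwitz's theorem, every limit of $L_p$ as $p\to z^0$ agrees with $\{w=h_0\}$ near $z^0$. Hence $T_pL_p$ tends to $\{w=0\}$. The hypersurfaces $L_p$ have uniformly bounded curvature. So, for $p$ in a neighborhood $U$ of $z^0$, the hypersurface $L_p$ contains a graph $w=h_p(z')$ through $p$ over a fixed ball $B'$.

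Let $\mathcal L$ consist of all limits of $h_p$ as $p$ tends to a point of $b\Omega\cap U$. Their graphs lie in $b\Omega$ and cover $b\Omega\cap U$. If $h\in\mathcal L$, then $h_p-h$ has no zeros. By Hurwitz's theorem again, two members of $\mathcal L$ are identical or have disjoint graphs.

Suppose that $\delta\circ\Psi_p\approx\delta(p)$. Then $|h-h_p|\gtrsim\delta(p)$ on $B'$ for all $h\in\mathcal L$. If $|h-h_p|\le N\delta(p)$ at $p'$, Harnack's inequality applied to $c\delta(p)/(h-h_p)$ gives $|h-h_p|\le C_N\delta(p)$ on $\frac12B'$. After shrinking $B'$ and $U$, this is the Lipschitz condition.

Finally suppose that $K\approx\delta^{-2}$ and $\lambda_1\gtrsim\delta^{-1}$. The metric $F^B$ is bounded on unit vectors of $T_pL_p$, so $F^B(p,\de/\de w)\gtrsim\delta(p)^{-1}$. Since the leaves have bounded slope near $z^0$,
\begin{equation}\label{eq:vertical}
\delta(p)\approx\inf\{|w-p_n|;\ (p',w)\in b\Omega\}.
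\end{equation}
Let $\{x'\}\times\{r\le|w-x_n|\le Mr\}$ be a small annulus in $\Omega$ about a boundary point $x$ near $z^0$. By \eqref{eq:vertical}, $\delta\approx|w-x_n|$ for $2r\le|w-x_n|\le Mr/2$. Let $m(t)$ be the mean of $\log K$ on the circle $|w-x_n|=e^t$. On an interval of length $\log(M/4)$, the function $m(t)+2t$ is bounded by a fixed constant, while $m''(t)\ge c$. This bounds $M$.
\end{proof}

\section{Plurisubharmonic functions near a laminated boundary}\label{sec:psh}

In this section $\Omega$ is pseudoconvex and $V$ is a small ball about $z^0$. The first lemma combines a truncation with the $L^2$ argument of \cite[Theorem~6.1]{Catlin}.

\begin{lemma}\label{lem:lower}
Let $p\in\Omega$ be near $z^0$. Let $Y$ be the intersection of $\Omega\cap V$ with a $d$-dimensional affine subspace through $p$. Suppose that there are
\begin{itemize}
\item[(1)] a plurisubharmonic function $v$ on $Y$ with $-v\approx\delta^\alpha$;
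\item[(2)] a plurisubharmonic function $\phi$ on $Y$ with $0\le\phi\lesssim(\delta(p)/\delta)^2$;
\item[(3)] an injective holomorphic map $\Psi\colon\B^d\to Y$ with $\Psi(0)=p$ and $\delta\circ\Psi\approx\delta(p)$, such that $\phi\circ\Psi-c|x|^2$ is plurisubharmonic.
\end{itemize}
Then, with $J=|\det\Psi'(0)|$,
\[
K(p)\gtrsim J^{-2},\qquad K(p)^{1/2}F^B(p,\Psi'(0)\xi)\gtrsim J^{-1}|\xi|.
\]
\end{lemma}

\begin{proof}
Choose a constant $b>0$ so that $\tilde v=v/\delta(p)^\alpha+b$ is negative on $\Psi(\B^d)$. Choose $\theta>0$ so that $\tilde v\ge b/2$ where $\delta\le2\theta\delta(p)$. Then choose $N$ so that $N\tilde v\ge\phi$ where $\theta\delta(p)\le\delta\le2\theta\delta(p)$. Define
\[
\psi=\max(\phi,N\tilde v)\ \text{ where }\delta>\theta\delta(p),\qquad\psi=N\tilde v\ \text{ elsewhere.}
\]
This function is plurisubharmonic and uniformly bounded on $Y$, and it equals $\phi$ on $\Psi(\B^d)$.

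Use $x=\Psi^{-1}$ as a coordinate, and let $\chi\in C_0^\infty(\B^d)$ be nonnegative and equal to $1$ near $0$. For a large constant $C$, the weight $C\psi+(2d+2)\chi\log|x|$ is plurisubharmonic on $Y$, and its complex Hessian dominates $|dx|^2$ on the chart. Let $a(x)$ be affine, with coefficients at most $1$ in modulus. H\"ormander's estimate \cite{Hormander} for $(d,1)$-forms lets us correct $\chi a\,dx_1\wedge\dots\wedge dx_d$ to a holomorphic $d$-form on $Y$ of bounded $L^2$ norm. The singularity of the weight forces the correction to vanish to second order at $p$.

Divide this form by the Euclidean holomorphic volume form of the subspace, extend the resulting function to $\Omega\cap V$, and apply localization. The choices $a=1$ and $a(x)=\langle x,\xi\rangle/|\xi|$ give the two inequalities.
\end{proof}

We record a special case. Suppose that $d=1$, that (1) holds, and that the line contains a point $y\in b\Omega$ with $|p-y|\approx\delta(p)$. We may then take $\phi=\delta(p)^2/|z-y|^2$ and the disc of radius $\delta(p)/2$ about $p$. For a unit vector $X$ along the line,
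\begin{equation}\label{eq:lower}
K(p)\gtrsim\delta(p)^{-2},\qquad K(p)^{1/2}F^B(p,X)\gtrsim\delta(p)^{-2}.
\end{equation}

For the rest of the section, assume that $b\Omega$ has a uniformly perfect lamination at $z^0$. Let $p\in\Omega\cap V$. In the vertical line through $p$, let $y_1$ be a nearest boundary point, at distance $r$ from $p$. As in \eqref{eq:vertical}, $r\approx\delta(p)$. The annulus with radii $r$ and $Mr$ about $y_1$ contains $p$ but is not contained in $\Omega$. Hence it contains a boundary point $y_2$. The leaves $h_1,h_2\in\mathcal L$ through $y_1,y_2$ satisfy
\begin{equation}\label{eq:two}
|p_n-h_1(p')|\approx|p_n-h_2(p')|\approx|h_1(p')-h_2(p')|\approx\delta(p).
\end{equation}
We fix such a pair for each $p$.

\begin{lemma}\label{lem:barrier}
Let $Y$ be the intersection of $\Omega\cap V$ with a vertical line or, if the lamination is Lipschitz, let $Y=\Omega\cap V$. There is a plurisubharmonic function $v$ on $Y$ with $\frac12\delta^\alpha\le-v\le2\delta^\alpha$. The exponent $\alpha>0$ does not depend on the line.
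\end{lemma}

\begin{proof}
For $p\in Y$ consider the pluriharmonic functions
\[
\ell_p=\log\delta(p)-\tfrac12\log|(w-h_1)(w-h_2)|,\qquad b_p=\delta(p)^\alpha\big(-1+\tfrac32\alpha\ell_p\big).
\]
At every $z\in Y$ we have $|h_1-h_2|\gtrsim\delta(p)$. In the Lipschitz case this follows from \eqref{eq:two} and Harnack's inequality. Thus both factors $|w-h_j|$ are at least $\delta(z)$, and one of them is $\gtrsim\delta(p)$. With $t=\log(\delta(p)/\delta(z))$, we obtain
\[
\ell_p(z)\le\min(t,t/2)+C_0,\qquad\ell_z(z)\ge-C_0.
\]
Put $L=12C_0+4$. For $|t|\le L+2$,
\[
\frac{b_p(z)}{\delta(z)^\alpha}\le-1+\alpha\Big(\frac32C_0-\frac{|t|}4\Big)+O(\alpha^2),\qquad
\frac{b_z(z)}{\delta(z)^\alpha}\ge-1-\frac32\alpha C_0.
\]
If $\alpha$ is small, it follows that $b_p(z)<b_z(z)$ whenever $L\le|t|\le L+2$. Consequently
\[
\sup\{b_p(z);\ p\in Y,\ |t|\le L+1\}
\]
is locally the supremum of a fixed family of pluriharmonic functions. It lies between $-2\delta^\alpha$ and $-\frac12\delta^\alpha$. Its upper semicontinuous regularization is the required function.
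\end{proof}

\begin{proposition}\label{prop:estimates}
Let $\zeta_p=(w-h_1)/(h_2-h_1)$, and let $F$ be the Bergman or the Kobayashi metric. For $p\in\Omega$ near $z^0$,
\[
K(p)\approx\delta(p)^{-2},\qquad F(p,X)\approx|d\zeta_p(X)|+|X|.
\]
Moreover, if $\delta$ is differentiable at $p$, then at that point
\begin{equation}\label{eq:dzeta}
d\zeta_p=\kappa\,\frac{\de\delta}{\delta}+O\Big(\log\frac1\delta\Big),\qquad|\kappa|\approx1.
\end{equation}
The error is $O(1)$ if the lamination is Lipschitz.
\end{proposition}

\begin{proof}
We begin as in the $\lambda$-lemma of \cite{MSS}. For $h\in\mathcal L$, the function $(h-h_1)/(h_2-h_1)$ is constant or omits $0$ and $1$. By Montel's theorem, all these functions are equicontinuous in the spherical metric. Their values at $p'$ keep a fixed distance from $\zeta_p(p)$, which is bounded. For a small fixed $c$, the connected set
\[
\{|z'-p'|<c,\ |\zeta_p-\zeta_p(p)|<c\}\subset U
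\]
therefore meets no leaf, and so it lies in $\Omega$. Cauchy's estimates in the coordinates $(z',\zeta_p)$ give
\[
K(p)\lesssim\delta(p)^{-2},\qquad K(p)^{1/2}F^B(p,X)\lesssim\delta(p)^{-1}\big(|d\zeta_p(X)|+|X'|\big).
\]
By Lemma~\ref{lem:barrier}, \eqref{eq:lower} holds on the vertical line. This proves the estimate of $K$, the upper bound for $F^B$, and $F^B(p,\de/\de w)\gtrsim\delta(p)^{-1}$. Splitting $X$ into a vertical vector and a vector in $\ker d\zeta_p$, we get
\[
F^B(p,X)\ge c|d\zeta_p(X)|-C|X'|.
\]
Together with $F^B\gtrsim|X|$, this gives the lower bound.

For the Kobayashi metric, the same coordinate neighborhood gives the upper bound. Since $\Omega$ is bounded, a holomorphic disc centered at $p$ has bounded derivative at $0$, and its restriction to a fixed smaller disc lies over $B'$. There $\zeta_p$ omits $0$ and $1$, and Landau's theorem gives the lower bound.

To prove \eqref{eq:dzeta}, let $y$ be the boundary point nearest to $p$, and let $h_0$ be its leaf. Then $\de\delta(p)$ is a multiple of $dw-dh_0(y')$ by a factor of modulus $\approx1$. On the other hand,
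\[
(h_2-h_1)\,d\zeta_p=dw-dh_1-\zeta_p\,d(h_2-h_1).
\]
At $p'$, the differences $h_2-h_1$ and $h_0-h_1$ are $O(\delta)$. By Harnack's inequality their differentials are $O(\delta\log(1/\delta))$. In the Lipschitz case they are $O(\delta)$ by Cauchy's estimates. Since $dh_0(y')-dh_0(p')=O(\delta)$, the assertion follows.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:motion}]
Suppose that there is a uniformly perfect lamination. Proposition~\ref{prop:estimates} gives the three estimates and the comparison with the Kobayashi metric. By \eqref{eq:dzeta}, the function $\log\log(1/\delta)$ is Lipschitz for the Bergman metric near $z^0$. This gives completeness.

Conversely, let $p$ be near $z^0$, and let $D$ be the Bergman ball of a small fixed radius about $p$. Apply Proposition~\ref{prop:chart} with
\[
m=1,\quad u=u_p,\quad f=f_p,\quad\eps_q=\delta(q),\quad\Phi_q(x)=q+c\delta(q)x.
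\]
Hypothesis (1) follows from completeness. Hypotheses (2)--(4) follow from \eqref{eq:affine} and the assumed estimates, since $s_1\approx\delta^{-1}\approx|f_p|$ and $\delta(q)\le\delta(p)+|q-p|$. The resulting charts satisfy $|\de_\zeta h|\approx\delta\circ\Psi$, and Proposition~\ref{prop:lam} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:barrier} and Proposition~\ref{prop:estimates} show that (c) implies (a) and (b). If (a) holds, then $\log\delta$ is Lipschitz for the Bergman metric near $z^0$. The preceding proof applies, and its charts satisfy $\delta\circ\Psi\approx\delta(p)$. Thus (c) follows from Proposition~\ref{prop:lam}.

Assume (b). Applying \eqref{eq:lower} on the line through $p$ and a nearest boundary point, we find $K\approx\delta^{-2}$ and $\lambda_1\gtrsim\delta^{-1}$ near $z^0$. Let $\mu_1\ge\dots\ge\mu_n$ be the singular values of $dk/|k|$. We have $F^B(\cdot,X)\le|dk(X)|/|k|$ and $|k|\approx\delta^{-1}$. Together with Cauchy's estimates, this gives $\mu_1\approx\delta^{-1}$. We claim that $\mu_2$ is bounded near $z^0$.

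Suppose it is not, and start from a point $p$ near $z^0$ where $\mu_2(p)$ is very large. Put
\[
D=\{z\in\Omega;\ |z-p|<1/\mu_2(p),\ \tfrac12|k(p)|<|k(z)|<2|k(p)|\}.
\]
If $\mu_2>4\mu_2(p)$ at some point of $D$, replace $p$ by that point and repeat. Each replacement at least doubles the bounded quantity $\mu_2/|k|$, and the total displacement is small. The process therefore stops. We obtain $p$ such that $\mu=\mu_2(p)$ is as large as we please and $\mu_2\le4\mu$ on $D$. Note that $\delta\approx\delta(p)$ on $D$.

Let $u=k/|k(p)|$. There is an injective holomorphic map $\Psi\colon\B^n\to D$ with $\Psi(0)=p$ and
\begin{equation}\label{eq:muchart}
|d(u\circ\Psi)\xi|+\mu|d\Psi\xi|\approx|\xi|.
\end{equation}
If $\mu\delta(p)$ is below a small fixed constant, this follows from Proposition~\ref{prop:chart} in the coordinates $\mu(z-p)$. Here we take $m=1$, $f$ constant, $\eps_q=\mu\delta(q)$, and the balls of radius $c\delta(q)$ as charts. Otherwise $\mu\delta(p)\approx1$, and $\Psi(x)=p+c\delta(p)x$ will do.

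Take unitary coordinates $z_1,\dots,z_n$ centered at $p$ along the singular directions of $du(p)$. By \eqref{eq:muchart}, the covectors $\mu_1dz_1,\mu\,dz_2,\dots,\mu\,dz_n$ pull back at $0$ to a basis that is bounded and has a bounded dual basis. The functions $\mu z_j\circ\Psi$ are bounded. By the implicit function theorem, the plane $z_3=\dots=z_n=0$ contains a chart $\Psi_2\colon\B^2\to D$ centered at $p$ that satisfies \eqref{eq:muchart} and
\[
|\det\Psi_2'(0)|\approx(\mu_1\mu)^{-1}\approx\delta(p)/\mu.
\]
For vectors $X$ at $p$ tangent to this plane, $|du(X)|\ge\mu|X|$. Hence $|d(u\circ\Psi_2)\xi|\gtrsim|\xi|$ at $0$, and by Cauchy's estimates on a ball of fixed radius. We may therefore apply Lemma~\ref{lem:lower} to this ball, with $\phi=|u|^2$. It gives
\[
K(p)\gtrsim\mu^2\delta(p)^{-2},
\]
which contradicts (b) for large $\mu$. This proves the claim.

Now let $p$ be any point near $z^0$. Define $D$ as above, with a small fixed radius in place of $1/\mu_2(p)$. Apply Proposition~\ref{prop:chart} to $u=k/|k(p)|$, with $m=1$, $f=1/\delta(p)$ and $\eps_q=\delta(q)$. The resulting charts satisfy all the hypotheses of Proposition~\ref{prop:lam}, and (c) follows.
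\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
By \eqref{eq:rank}, $\delta\approx\delta(p)$ on Bergman balls of small fixed radius about points $p$ near $z^0$. Let $1=b_0>b_1>\dots>b_N=0$ be the distinct values of the $a_j$. We show by induction on $i$ that every $p$ near $z^0$ is the center of an injective holomorphic map $\Phi\colon\B^n\to\Omega$ with
\begin{equation}\label{eq:induction}
F^B(\Phi,d\Phi\,\xi)+\delta(p)^{-b_i}|d\Phi\,\xi|\approx|\xi|.
\end{equation}

For $i=0$, take the ball of radius $\delta(p)/2$. To pass from $i$ to $i+1$, put $t=\delta(p)^{b_{i+1}}$ and let $m$ be the number of $j$ with $a_j\ge b_i$. Consider $u_p$ on a small Bergman ball $D$, in the coordinates $(z-p)/t$. Then $s_j\approx t\delta(p)^{-a_j}$. Thus (1)--(3) of Proposition~\ref{prop:chart} hold with $f$ constant. The charts of stage $i$, shrunk by a fixed factor, give (4) with
\[
\eps_q=\delta(q)^{b_i}/t\approx\delta(p)^{b_i-b_{i+1}}.
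\]
This is less than $\eps_0$ when $p$ is close to $z^0$. The proposition yields \eqref{eq:induction} for $i+1$.

At the last stage $t=1$ and $m=n-l$. We obtain charts $\Psi_p(z',\zeta)=(z',h(z',\zeta))$ with $z'\in\C^l$, in which $F^B$ is comparable to the Euclidean metric. On $L_p=\{\Psi_p(z',0);\ |z'|<c/2\}$ we have $\delta\approx\delta(p)$. As $p\to x\in b\Omega$, these graphs subconverge to a graph through $x$ in $b\Omega$. This proves the first assertion. If $l=n-1$, the second assertion follows from Proposition~\ref{prop:lam}.

Suppose that $b\Omega$ is Lipschitz, and put $a=a_{n-l}$. The singular values of $d\Psi_p$ are comparable to the numbers $1/\lambda_j$. Its triangular form then gives $\|\de_\zeta h\|\lesssim\delta(p)^a$. Hence there is $c_1>0$ with the following property:
\begin{itemize}
\item[($*$)] If $q$ is within Bergman distance $c_1$ of $L_p$, then the part of $L_q$ within distance $c_1$ of $q$ lies in the image of $\Psi_p$, and so within $C\delta(p)^a$ of the graph of $h(\cdot,0)$.
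\end{itemize}
When $|p-q|\le c_2\delta(p)$, Cauchy's estimates show that $T_pL_p$ and $T_qL_q$ differ by $O(\delta(p)^a)$.

Any two points $p,q$ near $z^0$ are joined by a chain $(p_j)$ of such steps with
\[
\sum\delta(p_j)^a\lesssim\big(|p-q|+\delta(p)\big)^a.
\]
To get one, move both points inward by $C|p-q|$ along a fixed transversal direction, and join the new points by a segment. It follows that $T_pL_p$ extends continuously to the boundary. Near $z^0$, the $L_p$ therefore contain graphs of maps $h_p$ over one small ball. By ($*$) and the same chains,
\[
\sup|h_p-h_q|\lesssim\big(|p-q|+\delta(p)\big)^a.
\]
Thus $h_x=\lim_{p\to x}h_p$ exists for $x\in b\Omega$ near $z^0$. If a point $y$ near $z^0$ lies on the graph of $h_x$, apply ($*$) with $p\to x$ and $q\in L_p$, $q\to y$. This gives $h_y=h_x$. After the ball is shrunk, distinct graphs are disjoint.
\end{proof}

\begin{remark}
Neither the function $v$ in Theorem~\ref{th:main}(b) nor completeness in Theorem~\ref{th:motion} can be omitted. The Hartogs triangle $\{|w|<|z|<1\}$ is a product in the coordinates $(z,w/z)$. Near the origin it satisfies $K\approx\delta^{-2}$, $\lambda_1\approx\delta^{-1}$ and $\lambda_2\approx1$, but the lines in its boundary all meet there.

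The two theorems describe different classes of domains. Let
\[
E_t=\Big\{\sum_{j\ge0}\epsilon_jt^j;\ \epsilon_j\in\{0,1\}\Big\}.
\]
The domain $\{(t,w);\ |t-\frac14|<\frac1{100},\ |w|<2,\ w\notin E_t\}$ has a uniformly perfect lamination at $(\frac14,0)$. The leaves $w=0$ and $w=t^j$ show that it is not Lipschitz. With $E_{1/4}$ in place of $E_t$, it is Lipschitz.
\end{remark}

\begin{remark}
For $l<n-1$, Theorem~\ref{th:rank} gives only a necessary condition, and we do not characterize the nonsmooth boundaries on which \eqref{eq:rank} holds. For $l=n-1$, its proof shows that the metric estimate in \eqref{eq:flat} alone produces a Lipschitz lamination, on any bounded domain. Our proof of uniform perfectness also uses the estimate of the kernel.
\end{remark}

\end{document}
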